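\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathcal C}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Gs}{\mathcal G}
\newcommand{\ep}{\epsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\title[Fast rotation of a body with a fluid-filled cavity]{On the Fast Rotation of a Body with a Cavity Filled with Stratified Magnetohydrodynamic Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

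\begin{abstract}
A rigid body spins rapidly about a fixed axis and carries a cavity filled with a compressible, viscous, conducting fluid that slips along the wall. We study finite energy weak solutions as the Rossby and Mach numbers tend to zero. The initial data are ill-prepared, the stratification may be strong, and the cavity is an arbitrary smooth domain. We prove that acoustic and inertial waves exert no force on the geostrophic flow in the limit. Under a non-degeneracy condition on the cavity, the limit momentum equation is therefore linear in the velocity. In a ball it is the equation of torsional oscillations, and the limit is unique. In a flat layer we obtain the quasi-geostrophic equation under strong stratification, which had been derived only for well-prepared data. The results are also new without the magnetic field.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

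Let $\mathcal B$ be a rigid body with a cavity $\C\subset\mathbb R^3$, made to rotate with angular velocity $\frac1{2\ep}e$, where $e=(0,0,1)$. Denote the corresponding rotation by $O(t)$. In the region $O(t)\C$, the density $r$, the velocity $w$ and the magnetic field $B$ of the fluid obey
\begin{equation}\label{inertial}
\left.
\begin{aligned}
r_t+\dv_y(rw)&=0\\
(rw)_t+\dv_y(rw\otimes w)+\delta^{-2}\nabla_yp(r)&=\dv_y\big(S(\nabla_yw)+\mathbb M(B)\big)+r\nabla_y\Phi_\ep\\
B_t-\curl_y(w\times B)&=-\curl_y\curl_yB,\qquad \dv_yB=0
\end{aligned}
\right\}
\end{equation}
Here $\ep$ is the Rossby number, $\delta$ is the Mach number, and the gravitational potential $\Phi_\ep$ rotates with the body. The constitutive relations are
\[
p(r)=ar^\gamma,\qquad S(\nabla w)=\mu(\nabla w+\nabla w^\top)+\big(\lambda-\tfrac23\mu\big)\dv w\,\mathbb I,\qquad \mathbb M(B)=B\otimes B-\tfrac12|B|^2\mathbb I,
\]
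with $a,\mu>0$ and $\lambda\ge0$.

Following Huang, M\'acha and Ne\v casov\'a \cite{HMN}, we work in the frame attached to $\mathcal B$. Put $x=O^\top y$, $x_h=(x_1,x_2)$, and
\[
\rho=r,\qquad v=O^\top w-\tfrac1{2\ep}e\times x,\qquad b=O^\top B,\qquad \kappa=\frac\delta\ep,\qquad G_\ep=\delta^2\Phi_\ep+\tfrac{\kappa^2}{8}|x_h|^2 .
\]
Then \eqref{inertial} turns into the following system in $(0,T)\times\C$:
\begin{equation}\label{mhd}
\left.
\begin{aligned}
\rho_t+\dv(\rho v)&=0\\
(\rho v)_t+\dv(\rho v\otimes v)+\frac1\ep\rho\,e\times v+\frac1{\delta^2}\nabla p(\rho)&=\dv\big(S(\nabla v)+\mathbb M(b)\big)+\frac1{\delta^2}\rho\nabla G_\ep\\
b_t-\curl(v\times b)&=-\curl\curl b,\qquad\dv b=0
\end{aligned}
\right\}
\end{equation}
On $\partial\C$ we impose Navier's condition with a friction coefficient $\alpha\ge0$, together with the magnetic conditions of \cite{HMN}:
\begin{equation}\label{bc}
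v\cdot n=0,\qquad \big(S(\nabla v)n+\alpha v\big)\times n=0,\qquad b\cdot n=0,\qquad \curl b\times n=0 .
\end{equation}

The free motion of a body with a fluid-filled cavity was analysed in \cite{DGMZ} for incompressible fluids, in \cite{GMN} for compressible ones, and in \cite{HMN} for compressible magnetohydrodynamics. All physical parameters are fixed in those works. A planetary core, on the other hand, has very small Rossby and Mach numbers, and its slow motion is described by reduced models such as Braginsky's torsional oscillations \cite{Br}. These models discard the fast waves even when the waves are as large as the slow flow. The formal justification goes back to Greenspan \cite{G68,G69}, who observed that smooth inertial modes of a homogeneous incompressible fluid do not force geostrophic motion resonantly.

Rigorous results for ill-prepared data, that is, data which generate waves of order one, rely on a special geometry. For incompressible fluids we refer to \cite{CDGG,GSR} for periodic boxes and flat layers and to \cite{BDG} for cylinders. The results in a ball \cite{Ro} and over a topography \cite{CFG}, which include Ekman layers, concern well-prepared data. For compressible fluids in a flat layer, ill-prepared data were treated by Feireisl, Gallagher and Novotn\'y \cite{FGN}. The centrifugal force was added in \cite{FGGN}, and weak gravitational stratification in \cite{DFSW1,DFSW2}. Strong stratification, where the Froude and Mach numbers are comparable, is understood without rotation \cite{FMNS,Ma}. With rotation, the results known to us \cite{FLN,BFP} require well-prepared data, and the ill-prepared case is pointed out as open in \cite{DFSW2}.

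We are thus led to the following question: {\it can the fast rotation limit be identified for ill-prepared data when the container has a general shape and the fluid is strongly stratified?} The wave operator then has variable coefficients and no explicit spectral resolution. Our answer is affirmative and rests on three steps.
\begin{itemize}
\item We use two standard tools, which also appear in \cite{HMN}: the relative energy in the body frame, and test functions built from the density. We take the relative energy with respect to a smoothed version of the solution's own density. This shows that the density fluctuation is compact in space.
\item The time-averaged covariance of the solutions converges to a trace class operator that commutes with the wave group. It is therefore a sum over eigenmodes, and the dissipation forces these modes to have $H^1$ velocity. The principle that only $H^1$ eigenmodes matter is due to Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}.
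\item We extend Greenspan's identity to $H^1$ modes of a compressible stratified fluid. It plays the role that the local cancellations of \cite{LM,GSR,FGGN} play in flat geometry.
\end{itemize}

Put $P(\rho)=\frac a{\gamma-1}\rho^\gamma$ and $H(\rho|z)=P(\rho)-P(z)-P'(z)(\rho-z)$. The following hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] Either $\C$ is a bounded domain of class $C^\infty$, or it is a layer $\mathbb H\times(0,1)$ with $\mathbb H=\mathbb T^2$ or $\mathbb R^2$. In a layer, $G_\ep$ depends on $x_3$ only.
\item[(H2)] We have $\gamma>\frac32$, $\ep\to0$ and $\kappa\to\varkappa\in[0,\infty)$. Moreover, $G_\ep\to G$ in $C^k(\overline\C)$ for every $k$, and $\inf G>0$.
\end{itemize}
The static densities are defined by $P'(\br_\ep)=G_\ep$ and $P'(\br)=G$. We write $\sigma_\ep=1/P''(\br_\ep)$ and $\sigma=1/P''(\br)$. Strong stratification is the case of non-constant $G$. The energy relative to the rigid rotation is
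\[
\mathcal E_\ep=\int_\C\Big(\frac12\rho|v|^2+\frac1{\delta^2}H(\rho|\br_\ep)+\frac12|b|^2\Big)\dx .
\]
\begin{itemize}
\item[(H3)] The initial data satisfy $\mathcal E_\ep(0)\le C$. There are $q_0,v_0,b_0\in L^2$ such that $(\rho_{0,\ep}-\br_\ep)/\delta$, $\rho_{0,\ep}v_{0,\ep}$ and $b_{0,\ep}$ converge weakly in $L^1_{loc}(\overline\C)$ to $\sigma q_0$, $\br v_0$ and $b_0$.
\end{itemize}
No compatibility between $q_0$ and $v_0$ is required. We write $W_0=(q_0,v_0)$.

Let $\Hs$ be the space of $L^2$ pairs $(q,v)$ with the norm $\|(q,v)\|^2=\int_\C(\sigma|q|^2+\br|v|^2)\dx$. A pair is \emph{geostrophic} if, for some function $\psi$,
\begin{equation}\label{geo}
\dv(\br v)=0,\qquad v\cdot n=0,\qquad e\times v=-\nabla\psi,\qquad\nabla q=\varkappa\nabla\psi .
\end{equation}
Such pairs form a closed subspace $\Gs$, with orthogonal projection $\Pi$. We put $\Gs^\infty=\Gs\cap C^\infty_c(\overline\C)$ and take its elements to be real.

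Let $\rho^*=\sup\br$. Fix a smooth, concave, non-decreasing function $\beta$ with $\beta(z)=z$ for $z\le2\rho^*$ and $\beta$ constant for $z\ge3\rho^*$. To weak solutions $(\rho_\ep,v_\ep,b_\ep)$ we associate
\[
\zeta_\ep=\frac{\beta(\rho_\ep)-\br_\ep}{\delta},\qquad W_\ep=\big(\zeta_\ep/\sigma,\,v_\ep\big).
\]
For a test field $\phi$, the inertial and pressure nonlinearities, their quadratic model, and the remaining forces are
\begin{align*}
\mathcal N_\ep(\phi)&=\int_\C\Big(\rho_\ep v_\ep\otimes v_\ep:\nabla\phi+\frac{\gamma-1}{\delta^2}H(\rho_\ep|\br_\ep)\dv\phi\Big)\dx,\\
Q_\phi(q,v)&=\Rea\int_\C\Big(\br\,v\otimes v^*:\nabla\phi+\frac{\gamma-1}2\sigma|q|^2\dv\phi\Big)\dx,\\
\mathcal F(v,b;\phi)&=\int_\C\big(S(\nabla v)+\mathbb M(b)\big):\nabla\phi\dx+\alpha\int_{\partial\C}v\cdot\phi\,{\rm d}S .
\end{align*}
The star denotes complex conjugation.

Our first theorem says that the waves drop out of the slow dynamics in every geometry.

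\begin{theorem}\label{thm1}
Let $(\rho_\ep,v_\ep,b_\ep)$ be weak solutions of \eqref{mhd}--\eqref{bc} in the sense of Definition \ref{def}. Along a subsequence,
\[
W_\ep\rightharpoonup W=(q,v)\ \text{in }L^2(0,T;\Hs),\quad v_\ep\rightharpoonup v\ \text{in }L^2(0,T;H^1),\quad b_\ep\to b\ \text{in }L^2(0,T;L^2_{loc}(\overline\C)).
\]
We have $W(t)\in\Gs$ for a.e. $t$, and $(v,b)$ solves the induction equation \eqref{weak-b} with datum $b_0$. Moreover, for every $(\chi,\phi)\in\Gs^\infty$,
\begin{equation}\label{nofeedback}
\mathcal N_\ep(\phi)-Q_\phi(\Pi W_\ep)\to0\quad\text{in }\mathcal D'(0,T).
\end{equation}
\end{theorem}

Since $G_\ep$ may vary with $\ep$, the limit equation is tested with states that can be followed along the family. Let $A=(\chi,\phi)\in\Gs^\infty$, with stream function $\psi$ as in \eqref{geo}. We call $A$ \emph{persistent} if there are smooth $(\psi_\ep,\phi_\ep)\to(\psi,\phi)$ in $C^1$, supported in a fixed compact set, such that
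\[
\dv(\br_\ep\phi_\ep)=0,\qquad\phi_\ep\cdot n=0,\qquad e\times\phi_\ep=-\nabla\psi_\ep .
\]
If $G_\ep=G$, every $A\in\Gs^\infty$ is persistent. Further examples are given in Remark \ref{contours}.

For $x$ in a bounded cavity, let $\Sigma(x)$ be the integral of $\br$ over the maximal vertical segment in $\C$ through $x$. This column mass is smooth on an open set of full measure; see Section 5.

\begin{theorem}\label{thm2}
Let $\C$ be bounded and assume that $\nabla\Sigma\neq0$ a.e. in $\C$. Then the limit in Theorem \ref{thm1} satisfies, for every persistent $A=(\chi,\phi)$,
\begin{equation}\label{linear}
\ddt\langle W,A\rangle+\mathcal F(v,b;\phi)=0,\qquad\langle W,A\rangle|_{t=0}=\langle W_0,A\rangle .
\end{equation}
Suppose in addition that $\C$ is the unit ball and that all $G_\ep$ are invariant under rotations about $e$. Then $v=V(t,s)e_\vartheta$ in cylindrical coordinates $(s,\vartheta,x_3)$, equations \eqref{linear} and \eqref{weak-b} determine $(W,b)$ uniquely, and the whole family converges.
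\end{theorem}

In a layer the nonlinear term survives. We write $[f]=\int_0^1f\,{\rm d}x_3$ and $\nabla^\perp=e\times\nabla$.

\begin{theorem}\label{thm3}
Let $\C=\mathbb H\times(0,1)$. Then the limit in Theorem \ref{thm1} has the form $v=\nabla^\perp\Psi(t,x_h)$, $\nabla q=\varkappa\nabla\Psi$, and
\begin{equation}\label{QG}
\partial_t\big([\br]\Delta\Psi-\varkappa^2[\sigma]\Psi\big)+[\br]\nabla^\perp\Psi\cdot\nabla\Delta\Psi-\mu\Delta^2\Psi+2\alpha\Delta\Psi=e\cdot\curl[\curl b\times b]
\end{equation}
in the sense of distributions. Here $\Psi=q/\varkappa$ if $\varkappa>0$, and $W(0)=\Pi W_0$ in the weak sense. If $\mathbb H=\mathbb R^2$, then $W_\ep\to W$ strongly in $L^2_{loc}((0,T)\times\overline\C)$.
\end{theorem}

\begin{remark}\ 
\begin{itemize}
\item The choice $b_\ep=0$ gives the corresponding results for the compressible Navier--Stokes system. In particular, Theorem \ref{thm3} covers $Ro=\ep$, $Ma=\ep^m$, $Fr=\ep^k$ for all $m\ge1$ and $0\le k\le m$, including the strong stratification $k=m$.
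\item If $G$ is real analytic, the condition on $\Sigma$ holds in every ellipsoid and every spherical shell. Indeed, $\Sigma$ is then analytic and non-constant on each component of its regular set.
\item In the ball, let $[f]$ be the vertical integral of the azimuthal mean of $f$, and let $h=2\sqrt{1-s^2}$. Then \eqref{linear} is the weak form of the torsional oscillation equation
\[
\partial_t\Big(\Sigma V-\frac\varkappa s\int_0^s[\sigma]q\,s'\,{\rm d}s'\Big)-\frac\mu{s^2}\partial_s\Big(hs^3\partial_s\frac Vs\Big)+\frac{4\alpha}hV=[(\curl b\times b)\cdot e_\vartheta],\qquad\partial_sq=\varkappa V .
\]
\end{itemize}
\end{remark}

\begin{remark}
The rotation of $\mathcal B$ is prescribed, and $\mu$ and $\alpha$ are fixed. We do not treat the no-slip condition with vanishing viscosity, where Ekman layers appear. Uniqueness of the limit is proved only in the ball.
\end{remark}

\subsection{Notations}
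Constants $C$ do not depend on $\ep$ or on the smoothing parameter $K$, whereas $C_K$ may depend on $K$. We write $f\sim g$ if $C^{-1}g\le f\le Cg$. The norm of $L^k(\C)$ is $\|\cdot\|_k$, and $L^jL^k$ stands for $L^j(0,T;L^k(\C))$. The scalar product of $\Hs$ and of its complexification is $\langle\cdot,\cdot\rangle$.

We use Korn's inequality for the traceless strain and the div-curl estimate (see \cite{FN}). For $v\in H^1$ and solenoidal $b\in H^1$ with $b\cdot n=0$, they read
\begin{equation}\label{korn}
\|v\|_{H^1}^2+\|b\|_{H^1}^2\le C\big(\mathsf D(v,b)+\|v\|_2^2+\|b\|_2^2\big),
\end{equation}
where $\mathsf D(v,b)=\int_\C(S(\nabla v):\nabla v+|\curl b|^2)\dx+\alpha\int_{\partial\C}|v|^2{\rm d}S$.

For $K\ge1$, let $R_K=(K-\Delta_N)^{-1}$ be the Neumann resolvent and put $J_K=KR_K$. By elliptic regularity, $R_K:L^k\to W^{2,k}$ and $\nabla R_K\dv:L^k\to L^k$ are bounded for $1<k<\infty$. Here $\dv F$ is the functional $\chi\mapsto-\int_\C F\cdot\nabla\chi\dx$. The spectral theorem gives
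\begin{equation}\label{resolvent}
\|J_Kf\|_2\le\|f\|_2,\qquad\|\nabla R_Kf\|_2\le K^{-1/2}\|f\|_2,\qquad\|f-J_Kf\|_2\le K^{-1/2}\|\nabla f\|_2 .
\end{equation}

Section 2 contains the definition of weak solutions and the uniform bounds. Compactness in space is established in Section 3. In Section 4 we analyse the waves and prove Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 5.

\section{Weak Solutions and Uniform Estimates}

\begin{definition}\label{def}
A triple $(\rho,v,b)$ is a finite energy weak solution of \eqref{mhd}--\eqref{bc} with data $(\rho_{0,\ep},v_{0,\ep},b_{0,\ep})$ if the following conditions hold.
\begin{itemize}
\item We have $\rho\ge0$, $v,b\in L^2(0,T;H^1)$, $\dv b=0$, and $v\cdot n=b\cdot n=0$ on $\partial\C$.
\item Let $f(z)=z$, or let $f\in C^1[0,\infty)$ have a compactly supported derivative. For all $\chi\in C_c^\infty([0,T)\times\overline\C)$,
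\begin{equation}\label{weak-rho}
\int_0^T\!\!\int_\C\Big(f(\rho)(\chi_t+v\cdot\nabla\chi)-(\rho f'(\rho)-f(\rho))\chi\dv v\Big)\dx\dt=-\int_\C f(\rho_{0,\ep})\chi(0)\dx .
\end{equation}
\item For all $\varphi\in C_c^\infty([0,T)\times\overline\C)$ with $\varphi\cdot n=0$,
\begin{multline}\label{weak-v}
\int_0^T\!\!\int_\C\Big(\rho v\cdot\varphi_t+\rho v\otimes v:\nabla\varphi-\frac1\ep\rho(e\times v)\cdot\varphi+\frac{p(\rho)-p(\br_\ep)}{\delta^2}\dv\varphi\\
+\frac{\rho-\br_\ep}{\delta^2}\nabla G_\ep\cdot\varphi\Big)\dx\dt-\int_0^T\mathcal F(v,b;\varphi)\dt=-\int_\C\rho_{0,\ep}v_{0,\ep}\cdot\varphi(0)\dx
\end{multline}
and
\begin{equation}\label{weak-b}
\int_0^T\!\!\int_\C\big(b\cdot\varphi_t+(v\times b-\curl b)\cdot\curl\varphi\big)\dx\dt=-\int_\C b_{0,\ep}\cdot\varphi(0)\dx .
\end{equation}
\item For a.e. $t$, $\ \mathcal E_\ep(t)+\int_0^t\mathsf D(v,b)\,{\rm d}\tau\le\mathcal E_\ep(0)$.
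\end{itemize}
\end{definition}

In \eqref{weak-v} we have subtracted the identity $\nabla p(\br_\ep)=\br_\ep\nabla G_\ep$. Solutions of this type are produced by the approximation scheme of \cite{FNP,FN,HW,HMN}. Our proofs use only Definition \ref{def}.

In this section and the next, we drop the index $\ep$ from $\rho,v,b,\zeta$ and take $\ep$ small. Uniformly for $z\in[\frac12\inf\br,\frac32\rho^*]$ and $\rho\ge0$,
\begin{equation}\label{coercive}
H(\rho|z)\sim|\beta(\rho)-z|^2+\rho^\gamma\mathbf 1_{\{\rho>2\rho^*\}}\sim\big(p(\rho)-p(z)\big)\big(\beta(\rho)-z\big).
\end{equation}
Indeed, all three expressions are comparable to $|\rho-z|^2$ for $\rho\le2\rho^*$, and to $\rho^\gamma$ otherwise. We decompose
\[
\rho=\br_\ep+\delta\zeta+\rho_{res},\qquad\rho_{res}=\rho-\beta(\rho)\ge0 .
\]
Put $\gamma_0=\min\{\gamma,2\}$ and $\frac1{k_0}=\frac1{\gamma_0}+\frac16$. Since $\gamma>\frac32$, the conjugate exponent satisfies $3\le k_0'<6$.

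\begin{lemma}\label{bounds}
The functions $\zeta$ and $b$ are bounded in $L^\infty L^2$, and $v$ and $b$ are bounded in $L^2(0,T;H^1)$. Moreover, $\int_{\{\rho>2\rho^*\}}\rho^\gamma\dx\le C\delta^2$, and
\begin{equation}\label{small}
\delta\zeta\to0\ \text{in }L^\infty L^k\ (2\le k<\infty),\qquad\frac{\rho_{res}}\delta\to0\ \text{in }L^\infty(L^1\cap L^{3/2}),\qquad(\rho-\br_\ep)v\to0\ \text{in }L^2L^{k_0}.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\zeta$, $b$ and the residual set follow from the energy inequality, \eqref{korn} and \eqref{coercive}. The set $\{\rho<\frac14\inf\br\}$ has measure at most $C\delta^2$, so
\[
\|v\|_2^2\le C\int_\C\rho|v|^2\dx+C\delta^{4/3}\|v\|_6^2 .
\]
The last term is absorbed in \eqref{korn}, which gives the bound on $v$.

The function $\delta\zeta$ is uniformly bounded and is $O(\delta)$ in $L^\infty L^2$. Also $\|\rho_{res}\|_k\le C\delta^{2/k}$ for $1\le k\le\gamma$. These facts and H\"older's inequality give \eqref{small}.
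\end{proof}

We pass to a subsequence along which $W_\ep$, $v_\ep$ and $b_\ep$ converge weakly in the spaces of Lemma \ref{bounds}. By \eqref{weak-b}, $\partial_tb_\ep$ is bounded in $L^{4/3}(0,T;H^{-1})$. The Aubin--Lions lemma then gives strong local convergence of $b_\ep$. Consequently, \eqref{weak-b} passes to the limit, and
\begin{equation}\label{Flimit}
\mathcal F(v_\ep,b_\ep;\phi)\rightharpoonup\mathcal F(v,b;\phi)\quad\text{in }L^2(0,T)\quad\text{for every }\phi\in C_c^\infty(\overline\C),
\end{equation}
where $(v,b)$ on the right denotes the limit.

\section{Compactness of the Density Fluctuation in Space}

In a cavity of general shape, geostrophic fields need not be solenoidal. The pressure part of $\mathcal N_\ep$ must then be identified, a difficulty that also occurs in the anelastic limit \cite{FMNS,Ma}. On $\Hs$ we define the smoothing operator $\mathcal J_K(q,v)=(\sigma^{-1}J_K(\sigma q),J_Kv)$.

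\begin{proposition}\label{compact}
We have
\begin{equation}\label{tight}
\limsup_{\ep\to0}\int_0^T\|W_\ep-\mathcal J_KW_\ep\|^2\dt\le CK^{-1/2}.
\end{equation}
Moreover, $\mathcal N_\ep(\phi)-Q_\phi(W_\ep)\to0$ in $L^1(0,T)$ for every $\phi\in C_c^\infty(\overline\C)$.
\end{proposition}

\begin{proof}
Fix $K$. The symbol $o(1)$ refers to $\ep\to0$. Put
\[
z=J_K\zeta,\qquad\tilde\rho=\br_\ep+\delta z,\qquad\varphi=-\delta\nabla R_K\zeta .
\]
Then $\|z\|_\infty\le C_K$, $\varphi\cdot n=0$ and $\dv\varphi=\delta(\zeta-z)=\beta(\rho)-\tilde\rho$. We claim that
\begin{equation}\label{relative}
\limsup_{\ep\to0}\frac1{\delta^2}\int_0^T\!\!\int_\C H(\rho|\tilde\rho)\dx\dt\le CK^{-1/2}.
\end{equation}

\emph{Step 1: the test function.} By \eqref{small}, $\varphi\to0$ in $L^\infty(0,T;W^{1,k})$ for $2\le k<\infty$. Equation \eqref{weak-rho} with $f=\beta$ gives
\[
\varphi_t=\nabla R_K\big(\dv(\br_\ep v)+\dv(\delta\zeta v)+g\big),\qquad g=(\rho\beta'(\rho)-\beta(\rho))\dv v .
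\]
The factor in front of $\dv v$ is bounded and is supported in a set of measure $O(\delta^2)$. Hence $g\to0$ in $L^2L^k$ for $1\le k<2$. Also $\delta\zeta v\to0$ in $L^2L^k$ for $2\le k<6$. Therefore
\begin{equation}\label{phit}
\varphi_t=\nabla R_K\dv(\br_\ep v)+o(1)\quad\text{in }L^2(L^2\cap L^{k_0'}).
\end{equation}
Since $v\cdot n=0$, the functional $\dv(\br_\ep v)$ is a function, and it is bounded in $L^2L^2$.

The field $\varphi$ may be used in \eqref{weak-v}. To see this, smooth $\zeta$ by the Neumann heat semigroup and cut off in time and, if $\mathbb H=\mathbb R^2$, in $x_h$. The divergences remain uniformly bounded, and the bounds listed below allow us to remove these regularizations. We obtain
\begin{multline}\label{tested}
\int_0^T\!\!\int_\C\frac{p(\rho)-p(\br_\ep)}\delta(\zeta-z)\dx\dt\le2\operatorname*{ess\,sup}_t\Big|\int_\C\rho v\cdot\varphi\dx\Big|+\int_0^T\Big|\mathcal F(v,b;\varphi)-\int_\C\rho v\otimes v:\nabla\varphi\dx\Big|\dt\\
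+\Big|\int_0^T\!\!\int_\C\rho v\cdot\varphi_t\dx\dt\Big|+\Big|\int_0^T\!\!\int_\C\Big(\frac{\rho-\br_\ep}\delta\nabla G_\ep-\kappa\rho\,e\times v\Big)\cdot\nabla R_K\zeta\dx\dt\Big|=:\sum_{i=1}^4\mathcal I_i .
\end{multline}

\emph{Step 2: the right-hand side.} The momentum $\rho v$ is bounded in $L^\infty(L^1+L^2)$. The tensors $S(\nabla v)$, $\mathbb M(b)$ and $\beta(\rho)v\otimes v$ are bounded in $L^1L^2$. The tensor $\rho_{res}v\otimes v$ is bounded in $L^1L^k$ with $\frac1k=\frac1{\gamma_0}+\frac13<1$. Since $\varphi\to0$, it follows that $\mathcal I_1+\mathcal I_2=o(1)$.

By \eqref{small} and \eqref{phit}, we may replace $\rho v$ by $\br_\ep v$ in $\mathcal I_3$ and $\mathcal I_4$, and $(\rho-\br_\ep)/\delta$ by $\zeta$ in $\mathcal I_4$. The error is $o(1)$, because $\nabla R_K$ maps $L^2$ into $L^2\cap L^6$. Then \eqref{resolvent} yields
\[
\mathcal I_3+\mathcal I_4\le CK^{-1/2}+o(1).
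\]

\emph{Step 3: the left-hand side.} By Taylor's formula, the integrand on the left of \eqref{tested} equals
\[
\frac1{\delta^2}\big(p(\rho)-p(\tilde\rho)\big)\big(\beta(\rho)-\tilde\rho\big)+p'(\br_\ep)z(\zeta-z)+O(\delta z^2|\zeta-z|).
\]
The last term is $o(1)$ in $L^1L^1$. For the middle term we use $\zeta-z=-K^{-1}\Delta_Nz$:
\[
\int_\C p'(\br_\ep)z(\zeta-z)\dx=\frac1K\int_\C\big(p'(\br_\ep)|\nabla z|^2+z\nabla p'(\br_\ep)\cdot\nabla z\big)\dx\ge-\frac CK\|z\|_2^2\ge-\frac CK .
\]
Now \eqref{relative} follows from \eqref{coercive}.

\emph{Step 4: conclusion.} By \eqref{coercive}, $|\zeta-z|^2\le C\delta^{-2}H(\rho|\tilde\rho)$. Together with \eqref{resolvent} applied to $v$, this proves \eqref{tight}. Next, we have the identity
\[
H(\rho|\br_\ep)=H(\rho|\tilde\rho)+H(\tilde\rho|\br_\ep)+\big(P'(\tilde\rho)-P'(\br_\ep)\big)(\rho-\tilde\rho),\qquad\rho-\tilde\rho=\delta(\zeta-z)+\rho_{res}.
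\]
Expanding in $\delta z$ and using \eqref{small}, we get
\[
\frac{H(\rho|\br_\ep)}{\delta^2}-\frac{\zeta^2}{2\sigma}=\frac{H(\rho|\tilde\rho)}{\delta^2}-\frac{(\zeta-z)^2}{2\sigma}+o(1)\quad\text{in }L^1L^1 .
\]
The left-hand side does not depend on $K$. By \eqref{relative}, it tends to zero in $L^1L^1$. Finally, $(\rho-\br)v\otimes v\to0$ in $L^1L^1$ by \eqref{small}. This proves the second assertion.
\end{proof}

\section{Fast Waves and the Geostrophic Flow}

\subsection{The Wave Operator}
The operator
\[
L(q,v)=\big(\sigma^{-1}\dv(\br v),\,\nabla q+\varkappa\,e\times v\big),\qquad D(L)=\{q\in H^1,\ v,\dv v\in L^2,\ v\cdot n=0\},
\]
is skew-adjoint in $\Hs$. The set $\mathcal D$ of real pairs $(\chi,\phi)\in C_c^\infty(\overline\C)$ with $\phi\cdot n=0$ spans a core for $L$. If $\varkappa>0$, then $\ker L=\Gs$.

If $\varkappa=0$, then $\ker L$ consists of the pairs with $q$ constant, $\dv(\br v)=0$ and $v\cdot n=0$. The set $\mathcal D\cap\ker L$ spans a dense subspace of $\ker L$. In this case we let $\Lambda(q,v)$ be the projection of $(0,e\times v)$ onto $\ker L$. The operator $\Lambda$ is bounded and skew-adjoint on $\ker L$, and $\ker\Lambda=\Gs$ by the Helmholtz decomposition.

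By a \emph{wave} we mean an eigenvector of $L$, or of $\Lambda$ when $\varkappa=0$, with eigenvalue $i\omega\neq0$. A wave is orthogonal to $\Gs$, has $v\cdot n=0$, and solves one of the systems
\begin{align}
&\dv(\br v)=i\omega\sigma q,\qquad\nabla q+\varkappa\,e\times v=i\omega v,\label{W1}\\
&q=0,\qquad\dv(\br v)=0,\qquad\nabla\pi+e\times v=i\omega v\quad\text{for some function }\pi.\label{W2}
\end{align}

The next lemma extends the identity of Greenspan \cite{G69}.

\begin{lemma}\label{greenspan}
Let $(\chi,\phi)\in\Gs^\infty$. If $q,v\in H^1$ and $v\cdot n=0$, then
\begin{equation}\label{Qform}
Q_\phi(q,v)=\Rea\int_\C\Big(\br\phi\cdot(v^*\times\curl v)-\dv(\br v^*)\,v\cdot\phi-\sigma q^*\phi\cdot\nabla q\Big)\dx .
\end{equation}
If $(q,v)$ is a wave with $v\in H^1$, then $Q_\phi(q,v)=0$.
\end{lemma}

\begin{proof}
Put $m=\br\phi$, so that $\dv m=0$ and $m\cdot n=0$. Since $\sigma=\br^{2-\gamma}/(a\gamma)$, we have $\dv(\sigma\phi)=(\gamma-1)\sigma\dv\phi$. Also
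\[
\Rea\,(v^*\cdot\nabla)v=\tfrac12\nabla|v|^2-\Rea\,(v^*\times\curl v).
\]
Integration by parts now gives \eqref{Qform}.

Let $e\times\phi=-\nabla\psi$. For $u,w\in H^1$ tangent to $\partial\C$, consider the bilinear form with real coefficients
\[
\mathcal J(u,w)=\int_\C\Big(m\cdot\big(u\times\curl(e\times w)\big)-\dv(\br u)\,w\cdot\nabla\psi\Big)\dx .
\]
We show that it is symmetric. We have $\curl(e\times w)=e\dv w-\partial_3w$ and $m\cdot(u\times e)=-\br\,u\cdot\nabla\psi$. Hence the integrand equals
\[
-\br\big((u\cdot\nabla\psi)\dv w+(w\cdot\nabla\psi)\dv u\big)-m\cdot(u\times\partial_3w)-(u\cdot\nabla\br)(w\cdot\nabla\psi).
\]
The first term is symmetric in $u$ and $w$. Therefore
\begin{align*}
\mathcal J(u,w)-\mathcal J(w,u)&=-\int_\C\Big(m\cdot\partial_3(u\times w)+(u\times w)\cdot(\nabla\br\times\nabla\psi)\Big)\dx\\
&=\int_\C(u\times w)\cdot(\partial_3m-\nabla\br\times\nabla\psi)\dx-\int_{\partial\C}n_3\,m\cdot(u\times w)\,{\rm d}S .
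\end{align*}
The boundary integral vanishes because $m$, $u$ and $w$ are all tangent to $\partial\C$. Taking the curl of $e\times m=-\br\nabla\psi$ gives $\partial_3m=\nabla\br\times\nabla\psi$, so the volume integral vanishes too. Thus $\mathcal J$ is symmetric, and $\mathcal J(v^*,v)$ is real.

Suppose that \eqref{W1} holds. Then
\[
-\dv(\br v^*)\,v\cdot\phi=\sigma q^*\,i\omega v\cdot\phi=\sigma q^*\phi\cdot\nabla q+\varkappa\sigma q^*v\cdot\nabla\psi .
\]
Moreover, $\sigma q^*=-\frac1{i\omega}\dv(\br v^*)$ and $\curl v=\frac\varkappa{i\omega}\curl(e\times v)$. Inserting these relations in \eqref{Qform}, we find
\[
Q_\phi(q,v)=\Rea\Big(\frac\varkappa{i\omega}\mathcal J(v^*,v)\Big)=0 .
\]
If \eqref{W2} holds, then $\curl v=\frac1{i\omega}\curl(e\times v)$, and \eqref{Qform} gives $Q_\phi(q,v)=\Rea\big(\frac1{i\omega}\mathcal J(v^*,v)\big)=0$.
\end{proof}

\subsection{The Covariance Operator}
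For $A=(\chi,\phi)$, put
\[
\ell_\ep(A)=\int_\C\Big(\frac{\rho_\ep-\br_\ep}\delta\chi+\rho_\ep v_\ep\cdot\phi\Big)\dx,\qquad L_\ep A=\big(\sigma_\ep^{-1}\dv(\br_\ep\phi),\,\nabla\chi+\kappa\,e\times\phi\big).
\]
We have $p'(\br_\ep)\dv\phi+\nabla G_\ep\cdot\phi=\sigma_\ep^{-1}\dv(\br_\ep\phi)$ and $p=(\gamma-1)P$. Hence \eqref{weak-rho} and \eqref{weak-v} give, for $A\in\mathcal D$,
\begin{equation}\label{basic}
\ddt\ell_\ep(A)=\frac1\delta\ell_\ep(L_\ep A)+\mathcal N_\ep(\phi)-\mathcal F(v_\ep,b_\ep;\phi).
\end{equation}
The last two terms are bounded in $L^2(0,T)$, uniformly for $\phi$ bounded in $C^1$ with fixed compact support. If $A_\ep\to A$ uniformly, with supports in a fixed compact set, then Lemma \ref{bounds} shows that
\begin{equation}\label{ell}
\ell_\ep(A_\ep)\ \text{is bounded in }L^\infty(0,T),\qquad\ell_\ep(A_\ep)-\langle W_\ep,A\rangle\to0\ \text{in }L^2(0,T).
\end{equation}

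When $\varkappa=0$ we need a second form of \eqref{basic}. For $A=(\chi,\phi)\in\mathcal D\cap\ker L$, put $\phi_\ep=\br\phi/\br_\ep$ and $A_\ep=(\chi,\phi_\ep)$. Then $L_\ep A_\ep=\kappa(0,e\times\phi_\ep)$, and so
\begin{equation}\label{basic2}
\ep\ddt\ell_\ep(A_\ep)=\ell_\ep\big((0,e\times\phi_\ep)\big)+O(\ep)\quad\text{in }L^2(0,T).
\end{equation}

Multiply \eqref{basic} by $\delta$ and pass to the limit. This gives $\langle W,LA\rangle=0$ for all $A\in\mathcal D$, so $W\in\ker L$. If $\varkappa=0$, then \eqref{basic2} also gives $\Lambda W=0$. In both cases $W(t)\in\Gs$ for a.e. $t$.

Fix $0\le\theta\in C_c^\infty(0,T)$ and define
\[
\Gamma_\ep A=\int_0^T\theta\,\langle A,W_\ep\rangle W_\ep\dt .
\]
These operators are non-negative and have bounded traces. Along a further subsequence they converge in the weak operator topology to a non-negative trace class operator $\Gamma$. Then $\tr(\mathsf T\Gamma_\ep)\to\tr(\mathsf T\Gamma)$ for every compact operator $\mathsf T$.

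\begin{proposition}\label{covariance}
\ 
\begin{itemize}
\item[(i)] Let $\mathsf T$ be a bounded operator such that $\mathsf T\mathcal J_K$ is compact for every $K$. Then
\[
\int_0^T\theta\,\langle\mathsf TW_\ep,W_\ep\rangle\dt\to\tr(\mathsf T\Gamma).
\]
\item[(ii)] We have $\Gamma=\sum_j\nu_j\langle\cdot,Y_j\rangle Y_j$, where $\nu_j>0$, $\sum_j\nu_j<\infty$, and the $Y_j=(q_j,v_j)$ are orthonormal. Each $Y_j$ is either geostrophic or a wave, and $v_j\in H^1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The integral equals $\tr(\mathsf T\Gamma_\ep)$. For fixed $K$ we have $\tr(\mathsf T\mathcal J_K\Gamma_\ep)\to\tr(\mathsf T\mathcal J_K\Gamma)$. By \eqref{tight},
\[
\limsup_{\ep\to0}|\tr(\mathsf T(I-\mathcal J_K)\Gamma_\ep)|\le CK^{-1/4}.
\]
Finally, $\tr(\mathsf T\mathcal J_K\Gamma)\to\tr(\mathsf T\Gamma)$ as $K\to\infty$, because $\mathcal J_K\to I$ strongly.

(ii) Let $A,A'\in\mathcal D$. By \eqref{basic} and \eqref{ell},
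\[
\delta\ddt\big(\ell_\ep(A)\ell_\ep(A')\big)=\ell_\ep(L_\ep A)\ell_\ep(A')+\ell_\ep(A)\ell_\ep(L_\ep A')+O(\delta)\quad\text{in }L^2(0,T).
\]
Integrating against $\theta$ and letting $\ep\to0$, we obtain
\[
\langle\Gamma LA,A'\rangle+\langle\Gamma A,LA'\rangle=0 .
\]
This extends to $A,A'\in D(L)$. Hence $\langle\Gamma e^{\tau L}A,e^{\tau L}A'\rangle$ does not depend on $\tau$, that is, $\Gamma$ commutes with $e^{\tau L}$. Every eigenspace of $\Gamma$ with a positive eigenvalue is finite dimensional and invariant under this unitary group. It is therefore spanned by eigenvectors of $L$.

Let $\varkappa=0$. The same computation, with \eqref{basic2} in place of \eqref{basic}, gives
\[
\langle\Gamma(0,e\times\phi),A'\rangle+\langle\Gamma A,(0,e\times\phi')\rangle=0
\]
for $A=(\chi,\phi)$ and $A'=(\chi',\phi')$ in $\mathcal D\cap\ker L$. The self-adjoint operator $\Gamma$ preserves $\ker L$, so this identity says that $\Gamma$ commutes with $\Lambda$ on $\ker L$. The eigenvectors lying in $\ker L$ can thus be chosen as eigenvectors of $\Lambda$.

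It remains to prove the regularity. Let $f\in C_c^\infty(\C;\mathbb C^3)$ and $A=(0,\br^{-1}\partial_kf)$. Then
\[
\nu_j\Big|\int_\C v_j\cdot\partial_kf^*\dx\Big|^2\le\langle\Gamma A,A\rangle=\lim_{\ep\to0}\int_0^T\theta\Big|\int_\C\partial_kv_\ep\cdot f^*\dx\Big|^2\dt\le C\|f\|_2^2 .
\]
Hence $\partial_kv_j\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only \eqref{nofeedback} is left. We can write $Q_\phi(Y)=\langle\mathsf QY,Y\rangle$, where $\mathsf Q$ is multiplication by a bounded matrix function with compact support. Since $\mathcal J_K$ maps $\Hs$ into $H^1$, the operator $\mathsf Q\mathcal J_K$ is compact. Propositions \ref{compact} and \ref{covariance} and Lemma \ref{greenspan} now give
\begin{equation}\label{sum}
\lim_{\ep\to0}\int_0^T\theta\,\mathcal N_\ep(\phi)\dt=\sum_j\nu_jQ_\phi(Y_j)=\sum_{Y_j\in\Gs}\nu_jQ_\phi(Y_j)=\tr(\Pi\mathsf Q\Pi\,\Gamma).
\end{equation}

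The operator $\Pi\mathsf Q\Pi\mathcal J_K$ is compact as well. This is clear if $\overline\C$ is compact. In the infinite layer, $\Pi$ commutes with horizontal translations, and geostrophic pairs do not depend on $x_3$ (see Section \ref{layer}). So $\Pi$ is bounded on $H^1$, and compactness follows again.

By Proposition \ref{covariance}(i), the right-hand side of \eqref{sum} is the limit of $\int_0^T\theta\,Q_\phi(\Pi W_\ep)\dt$. The argument applies to every subsequence and every $\theta\ge0$, which proves \eqref{nofeedback}.
\end{proof}

\section{The Limit System}

Let $A=(\chi,\phi)$ be persistent, and put $A_\ep=(\chi+\kappa\psi_\ep-\varkappa\psi,\phi_\ep)$. Then $A_\ep\to A$ in $C^1$ and $L_\ep A_\ep=0$, so \eqref{basic} becomes
\begin{equation}\label{slow}
\ddt\ell_\ep(A_\ep)=\mathcal N_\ep(\phi_\ep)-\mathcal F(v_\ep,b_\ep;\phi_\ep).
\end{equation}
In particular, $\ell_\ep(A_\ep)$ is bounded in $H^1(0,T)$. By \eqref{ell} and (H3),
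\begin{equation}\label{strong}
\langle W_\ep,A\rangle\to\langle W,A\rangle\ \text{strongly in }L^2(0,T),\qquad\langle W,A\rangle|_{t=0}=\langle W_0,A\rangle .
\end{equation}
On the right of \eqref{slow} we may replace $\phi_\ep$ by $\phi$, with an error that tends to zero in $L^2(0,T)$. In view of \eqref{Flimit}, it remains to evaluate \eqref{sum}.

\subsection{Bounded Cavities}
By Sard's theorem, the critical values of the projection $\partial\C\ni x\mapsto x_h$ form a compact null set. Over a disc that avoids this set, $\C$ is a finite union of columns $\{f_-(x_h)<x_3<f_+(x_h)\}$ with smooth $f_\pm$. In such a column we put
\[
\Theta(x)=\int_{f_-(x_h)}^{x_3}\br(x_h,\tau)\,{\rm d}\tau,\qquad\text{so that}\qquad\Sigma(x_h)=\Theta(x_h,f_+(x_h)).
\]

\begin{lemma}\label{parallel}
If $(q,v)\in\Gs$ and $v\in H^1$, then $v\cdot\nabla\Theta=v\cdot\nabla\Sigma=0$ a.e. in $\C$.
\end{lemma}

\begin{proof}
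By \eqref{geo}, $\partial_3\psi=0$ and the horizontal part of $v$ is $v_h=\nabla^\perp\psi$. Thus, in a column, $v_h$ is solenoidal and independent of $x_3$. The constraint $\dv(\br v)=0$ reads $\partial_3(\br v_3)=-v_h\cdot\nabla\br$. The boundary condition reads $v_3=v_h\cdot\nabla f_\pm$ at $x_3=f_\pm$.

Integrating from the bottom gives $\br v_3=-v_h\cdot\nabla\Theta$, which is $v\cdot\nabla\Theta=0$. Evaluating this at the top gives $v_h\cdot\nabla\Sigma=0$.
\end{proof}

\begin{remark}\label{contours}
Conversely, consider a closed regular contour of $\Sigma$ around which $f_\pm$ are smooth. Let $F$ be a smooth function supported close to the level of this contour. In the columns near the contour, put
\[
\psi=F(\Sigma),\qquad\phi=\br^{-1}\nabla\Theta\times\nabla\psi,
\]
and extend both by zero. Then $(\varkappa\psi,\phi)\in\Gs^\infty$. The same formulas with $\br_\ep$ in place of $\br$ show that this state is persistent. So \eqref{linear} is a differential equation on every family of such contours.
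\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Y_j=(q_j,v_j)\in\Gs$. Since $\partial_3\Theta=\br>0$, $\partial_3\Sigma=0$ and $\nabla\Sigma\ne0$, the vector $\nabla\Theta\times\nabla\Sigma$ is non-zero a.e. By Lemma \ref{parallel}, both $v_j$ and $\phi$ are scalar multiples of it. Hence
\[
\phi\cdot(v_j^*\times\curl v_j)=0,\qquad\phi\cdot\nabla q_j=-\varkappa\,\phi\cdot(e\times v_j)=0 .
\]
As $\dv(\br v_j)=0$, formula \eqref{Qform} gives $Q_\phi(Y_j)=0$. Thus \eqref{sum} vanishes, and \eqref{linear} follows from \eqref{slow} and \eqref{strong}.

Now let $\C$ be the unit ball and let the potentials be axisymmetric. Let $\Gs^1=\{(q,v)\in\Gs:v\in H^1\}$, with the norm $\|(q,v)\|+\|v\|_{H^1}$. By Lemma \ref{parallel}, its elements have the form $v=V(s)e_\vartheta$, $q=q(s)$, with $q'=\varkappa V$. Dilation followed by radial mollification shows that $\Gs^\infty$ is dense in $\Gs^1$. Every element of $\Gs^\infty$ is persistent, because $\dv\phi=0$ and $\phi\cdot\nabla\br_\ep=0$.

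We claim that
\begin{equation}\label{Linfty}
\|v\|_\infty\le C\|v\|_{H^1}\quad\text{on }\Gs^1 .
\end{equation}
Indeed,
\[
\|v\|_{H^1}^2=4\pi\int_0^1\big(V'^2+s^{-2}V^2+V^2\big)\sqrt{1-s^2}\,s\,{\rm d}s .
\]
On $(0,\frac12]$ we use $|(V^2)'|\le(V'^2+s^{-2}V^2)s$ and $\liminf_{s\to0}|V|=0$. On $[\frac12,1)$ we bound $\int|V'|$ by the Cauchy--Schwarz inequality, since $(1-s^2)^{-1/2}$ is integrable.

Consider any solution of \eqref{linear} and \eqref{weak-b} with $W\in L^2(0,T;\Gs^1)$ and with $b\in L^\infty L^2\cap L^2(0,T;H^1)$ solenoidal and tangent. We have
\[
\int_\C\mathbb M(b):\nabla\phi\dx=-\int_\C(\curl b\times b)\cdot\phi\dx .
\]
So \eqref{Linfty} shows that $W_t\in L^2(0,T;(\Gs^1)^*)$ and $v\times b\in L^2L^2$. The difference $(\hat W,\hat b)$ of two such solutions, labelled $1$ and $2$, can therefore be used as a test function. As in the weak-strong uniqueness proof of \cite{HMN}, the terms $(\curl\hat b\times b_1)\cdot\hat v$ and $(\hat v\times b_1)\cdot\curl\hat b$ cancel. We are left with
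\begin{align*}
\frac12\ddt\big(\|\hat W\|^2+\|\hat b\|_2^2\big)+\mathsf D(\hat v,\hat b)&=\int_\C\big((\curl b_2\times\hat b)\cdot\hat v+(v_2\times\hat b)\cdot\curl\hat b\big)\dx\\
&\le C\big(\|b_2\|_{H^1}+\|v_2\|_{H^1}\big)\big(\|\hat v\|_{H^1}+\|\hat b\|_{H^1}\big)\|\hat b\|_2 .
\end{align*}
By \eqref{korn} and Gr\"onwall's inequality, $\hat W=0$ and $\hat b=0$. The limit is thus unique, and the whole family converges.
\end{proof}

\subsection{Layers}\label{layer}
Here $\br=\br(x_3)$. For a geostrophic pair, \eqref{geo} gives $\psi=\psi(x_h)$, $v_h=\nabla^\perp\psi$ and $\partial_3(\br v_3)=0$, whence $v_3=0$. It follows that $\Gs^\infty$ spans a dense subspace of $\Gs$. All its elements are persistent, because $\dv\phi=0$ and $\phi\cdot\nabla\br_\ep=0$.

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{strong} and density,
\begin{equation}\label{block}
\Pi\Gamma\Pi=\int_0^T\theta\,\langle\cdot,W\rangle W\dt .
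\end{equation}
Hence \eqref{sum} equals $\int_0^T\theta\,Q_\phi(W)\dt$, and \eqref{slow} gives
\[
\ddt\langle W,A\rangle=Q_\phi(W)-\mathcal F(v,b;\phi).
\]
For $A=(\varkappa\psi,\nabla^\perp\psi)$ with $\psi\in C_c^\infty(\mathbb H)$, this is the weak form of \eqref{QG}. The initial condition is contained in \eqref{strong}.

Let $\mathbb H=\mathbb R^2$. We show that there are no waves. Both \eqref{W1} and \eqref{W2} have the form
\[
i\omega v=c_1\,e\times v+\nabla\pi,\qquad\dv(\br v)=i\omega c_2\sigma\pi,
\]
with $(c_1,c_2)=(\varkappa,1)$ and $\pi=q$, or with $(c_1,c_2)=(1,0)$. Put $d=\dv v_h$ and $\varsigma=e\cdot\curl v$. Then
\[
i\omega d=-c_1\varsigma+\Delta_h\pi,\qquad i\omega\varsigma=c_1d,\qquad i\omega v_3=\partial_3\pi .
\]
We eliminate $v$ and take the Fourier transform in $x_h$. For a.e. $\xi\neq0$, this gives
\[
(c_1^2-\omega^2)\big((\br\hat\pi')'+\omega^2c_2\sigma\hat\pi\big)+\omega^2|\xi|^2\br\,\hat\pi=0,\qquad\hat\pi'(0)=\hat\pi'(1)=0 .
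\]
If $\omega^2=c_1^2$, then $\hat\pi=0$. Otherwise this Sturm--Liouville problem has a non-zero solution for only countably many values of $|\xi|$. In either case $\nabla\pi=0$, since $\nabla\pi\in L^2$. Then $q=0$ and $v_3=0$. The equation of continuity gives $d=0$, and hence $\varsigma=0$. As $v\in L^2$, we conclude that $v=0$.

Consequently, $\Gamma=\Pi\Gamma\Pi$. Let $\mathsf T$ be multiplication by the indicator function of a compact subset of $\overline\C$. Proposition \ref{covariance}(i) and \eqref{block} give
\[
\int_0^T\theta\,\|\mathsf TW_\ep\|^2\dt\to\int_0^T\theta\,\|\mathsf TW\|^2\dt .
\]
Together with the weak convergence of $W_\ep$, this proves strong local convergence.
\end{proof}

\end{document}
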